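\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}

\begin{document}

\title[Gap theorems for CMC hypersurfaces]
{Gap theorems for immersed and higher dimensional constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbosa, Cavalcante and Pereira characterized spheres and cylinders among properly embedded surfaces of nonzero constant mean curvature (CMC) in $\R^3$ by a pinching inequality involving the support function. We show that neither embeddedness nor properness is needed, and that the inequality on one geodesic ball of universal size, far from the origin, is enough. Next, we prove that a properly immersed hypersurface of $\R^4$ with nonzero CMC on which $|x|^2$ is convex is a sphere or a round cylinder. This gives the classification in $\R^4$ with the optimal pinching constant. Finally, we find the optimal constant that characterizes spheres among properly embedded hypersurfaces of nonzero CMC in every dimension.
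\end{abstract}

\maketitle

\section{Introduction}

Let $x:\Sigma^n\to\R^{n+1}$, $n\ge2$, be a connected immersed hypersurface with unit normal $N$. We write $A=-dN$ for its shape operator, $H=\tr A$ for its mean curvature and $\Phi=A-\frac HnI$ for the traceless part of $A$. A gap theorem says that if $A$ or $\Phi$ stays below an explicit threshold, then $\Sigma$ is umbilical or is one of a few models that reach the threshold. The classical examples, for closed hypersurfaces of the sphere, are due to Simons \cite{Si} and to Alencar and do Carmo \cite{AdC}.

In Euclidean space one uses the position vector to obtain scale invariant conditions. Meeks, P\'erez and Ros \cite{MPR} characterized planes and catenoids among embedded minimal surfaces by $\|A\|^2|x|^2\le2$. Ambrozio and Nunes \cite{AN} characterized the flat disk and the critical catenoid among free boundary minimal surfaces in the ball by $\|A\|^2\langle x,N\rangle^2\le2$. For CMC surfaces, Barbosa, Cavalcante and Pereira introduced the condition
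\begin{equation}\label{bcp}
\|\Phi\|^2\langle x,N\rangle^2\le\tfrac12\big(2+H\langle x,N\rangle\big)^2 .
\end{equation}
They proved in \cite[Theorem 1.1]{BCP} that a complete, \emph{properly embedded} CMC surface in $\R^3$ with $H\neq0$ satisfying \eqref{bcp} is a round sphere or a circular cylinder whose axis contains the origin. Their proof uses the theory of embedded CMC surfaces of Meeks and Tinaglia \cite{MT}. Related results in \cite{ABP,FSS} concern the compact free boundary problem; see the survey \cite{Ch}. We know of no later improvement of the theorem for complete surfaces.

In dimension $n$ we consider the condition
\begin{equation}\label{P}
\|\Phi\|^2\langle x,N\rangle^2\le c\,\big(n+H\langle x,N\rangle\big)^2,
\qquad\text{and we set}\quad c_n=\frac1{n(n-1)} .
\end{equation}
For $n=2$ and $c=c_2$ this is \eqref{bcp}. For $H=0$ and $c=c_n$ it is the condition from which Barbosa and Viana \cite{BV} drew topological conclusions in the free boundary case. Denote by
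\[
\mathcal C_k=\S^k(k/|H|)\times\R^{n-k},\qquad 1\le k\le n,
\]
the cylinders centered at the origin, up to rotations. Every round sphere satisfies \eqref{P}, wherever its center is, and $\mathcal C_1$ satisfies it with equality for $c=c_n$.

Our first theorem removes both global hypotheses from the result of \cite{BCP}, and makes the pinching hypothesis local.

\begin{theorem}\label{A}
There is a universal constant $R_0$ with the following property. Let $\Sigma$ be a complete immersed CMC surface in $\R^3$ with $H\ne0$. Assume that \eqref{bcp} holds
\begin{enumerate}
\item[i)] on all of $\Sigma$, or
\item[ii)] on one geodesic ball of radius $R_0/|H|$, centered at a point $p$ with $|x(p)|\ge R_0/|H|$.
\end{enumerate}
Then $\Sigma$ is a round sphere or a covering of $\mathcal C_1$.
\end{theorem}

The hypothesis $H\neq0$ is necessary, because Enneper's surface satisfies \eqref{bcp} (Section \ref{ex}). Our second theorem gives the classification in $\R^4$, again without embeddedness. Part i) assumes less than the pinching condition.

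\begin{theorem}\label{B}
Let $\Sigma^3$ be a properly immersed CMC hypersurface in $\R^4$ with $H\ne0$.
\begin{enumerate}
\item[i)] If $|x|^2$ is a convex function on $\Sigma$, then $\Sigma$ covers $\mathcal C_1$, $\mathcal C_2$ or $\mathcal C_3$.
\item[ii)] If \eqref{P} holds on $\Sigma$ with $c=c_3=1/6$, then $\Sigma$ is a round sphere or a covering of $\mathcal C_1$.
\end{enumerate}
\end{theorem}

For embedded hypersurfaces we find the gap in all dimensions.

\begin{theorem}\label{C}
Let $\Sigma^n\subset\R^{n+1}$ be a properly embedded CMC hypersurface with $H\ne0$. If \eqref{P} holds outside a compact set for some $c<c_n$, then $\Sigma$ is a round sphere.
\end{theorem}

The three constants are optimal. Theorem \ref{C} fails for $c=c_n$ because of $\mathcal C_1$. For every $c>c_n$, small translates of $\mathcal C_1$ satisfy \eqref{P}, so the conclusions of Theorems \ref{A} and \ref{B} ii) fail. We do not classify the borderline case $c=c_n$ for $n\ge4$. Section \ref{ex} exhibits an obstacle: in $\R^5$ there is a non-cylindrical embedded CMC end satisfying \eqref{P} with $c=c_4$.

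As in \cite{MPR,AN,BCP}, we start from the fact that pinching controls the sign of the Hessian of $|x|^2$. Those papers then study the set where $|x|$ is minimal, whereas our main arguments take place far from the origin. For Theorem \ref{A} we show that the pinching produces a function of one sign that solves a fourth order equation with no nontrivial solutions of one sign. For Theorem \ref{B} we integrate the Gauss--Bonnet formula over the level sets of $|x|$, a device familiar from scalar curvature geometry (see \cite{St}). For Theorem \ref{C} we combine the enlargeability idea of Gromov and Lawson \cite{GL} with an inequality of Gromov \cite{Gr} for mean convex boundaries.

\section{Preliminaries}

Unless stated otherwise, we choose the normal and the scale so that $H=1$. Put
\[
r=|x|,\quad f=\tfrac12r^2,\quad u=\langle x,N\rangle,\quad S=\hess f,\quad w=\tr S .
\]
Then $\nabla f=x-uN$ has length $\rho=\sqrt{r^2-u^2}$. Differentiating and using the Codazzi equation, we get
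\begin{gather}
S=I+uA,\qquad w=n+u,\qquad \Delta r=(w-|\nabla r|^2)/r,\label{f1}\\
\nabla u=-A\nabla f,\qquad \hess u=-\nabla_{\nabla f}A-AS,\qquad \Delta u=-1-\|A\|^2u .\label{f2}
\end{gather}
We write $B(p,R)$ for geodesic balls of $\Sigma$.

CMC hypersurfaces are real analytic. Hence a complete one that shares an open set with $\mathcal C_k$ is a covering of $\mathcal C_k$. This is the case if, on some open set, the principal curvatures are $1,0,\dots,0$ and $u=-1$ (with $k=1$). Note also that if $\Sigma$ is complete and $f$ is concave, or convex and bounded, then $f$ is constant along geodesics, so $\Sigma=\mathcal C_n$.

The first lemma extends an observation of \cite{BCP} to all dimensions.

\begin{lemma}\label{sign}
Suppose that $\Sigma$ is not totally umbilical and that \eqref{P} holds on a connected open set $U$, with $c\le c_n$. Let $\delta=(1-\sqrt{c/c_n})/n\ge0$. Then there is $\varepsilon\in\{1,-1\}$ such that $\varepsilon S\ge\delta|w|I$ on $U$.
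\end{lemma}

\begin{proof}
The traceless part of $S$ is $u\Phi$. So each eigenvalue $\lambda$ of $S$ satisfies
\[
|\lambda-w/n|\le\sqrt{(n-1)/n}\,|u|\,\|\Phi\|\le\sqrt{c/c_n}\,|w|/n ,
\]
and it suffices to show that $w$ does not change sign in $U$.

If it does, the analytic set $\{w=0\}$ disconnects $U$, and hence contains a smooth hypersurface $Y$. On $Y$ we have $u=-n$, so $\Phi=0$ by \eqref{P}. Let $t$ be a local signed distance to $Y$, and suppose that $\Phi=t^m\Psi$ with $m\ge1$ and $\Psi$ smooth. Since $\nabla\Phi$ is totally symmetric, so is $dt\otimes\Psi$ along $Y$. There $\Psi$ is then a traceless multiple of $dt\otimes dt$, so it is zero. By induction $\Phi$ vanishes to infinite order along $Y$. Thus $\Phi\equiv0$, a contradiction.
\end{proof}

The next lemma describes limits taken far from the origin.

\begin{lemma}\label{limit}
Let $\Sigma_i$ be complete hypersurfaces with constant mean curvatures $H_i\to H_\infty\in\{0,1\}$, and let $p_i\in\Sigma_i$ with $r(p_i)\to\infty$. Fix $\varepsilon\in\{1,-1\}$. Suppose that for each $R$ and all large $i$ we have $\|A\|\le C(R)$ and $\varepsilon S\ge0$ on $B(p_i,R)$. Then, along a subsequence, $x(p_i)/r(p_i)$ converges to a unit vector $e$, and the pointed hypersurfaces $\Sigma_i-x(p_i)$ converge smoothly to a complete immersed hypersurface $M$. Either $M$ is a hyperplane, or $\langle e,N\rangle\equiv0$ and $Ae=0$ on $M$.
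\end{lemma}

\begin{proof}
The convergence is the standard compactness theorem under local curvature bounds. Let $\nu=\langle e,N\rangle$ on $M$. Then $u/r(p_i)\to\nu$ and $S/r(p_i)\to\nu A$, so $\varepsilon\nu A\ge0$.

If $H_\infty=0$, then $\nu A$ is traceless, hence zero. By analyticity, $A\equiv0$ or $\nu\equiv0$.

If $H_\infty=1$, taking the trace gives $\varepsilon\nu\ge0$. Since $\Delta\nu+\|A\|^2\nu=0$, either $\nu\equiv0$ or $\varepsilon\nu>0$. In the latter case $A\ge0$, so $M$ has nonnegative Ricci curvature and the bottom of its spectrum is zero. But the positive Jacobi function $\varepsilon\nu$ gives $\int|\nabla\varphi|^2\ge\int\|A\|^2\varphi^2\ge\frac1n\int\varphi^2$ for all compactly supported $\varphi$, a contradiction.

Finally, if $\nu\equiv0$, then $e$ is tangent to $M$ and $Ae=-\nabla\nu=0$.
\end{proof}

We also need a barrier argument at infinity.

\begin{lemma}\label{barrier}
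Let $\Sigma$ be properly immersed, and let $E$ be a union of components of $\{r>r_0\}$. Let $v=u+\mathrm{const}$ be positive on $E$. Suppose that there are $m,\kappa,C>0$ such that
\[
\Delta v\le-\kappa v+C|\nabla v|/\rho
\]
at all points of $E$ where $v<m$ and $\rho>0$. Then $v\ge m$ at all points of $E$ where $r$ is large enough.
\end{lemma}

\begin{proof}
Suppose that $v(p)<m$ and that $t=r(p)$ is large. Let $\varphi=1+\cos(\sqrt\kappa(r-t))$. On $E\cap\{|r-t|<\pi/\sqrt\kappa\}$ the quotient $v/\varphi$ attains a minimum $\mu>0$ at some point $q$. We have $v(q)\le2\mu\le v(p)<m$, so $u(q)$ is bounded independently of $t$. By \eqref{f1}, at $q$ we have $|\nabla r|^2=1+O(t^{-2})$ and $\Delta r=O(t^{-1})$. Therefore, at $q$,
\[
\Delta v\ge\mu\Delta\varphi=-\kappa v+\mu\big(\kappa+O(t^{-1})\big),\qquad |\nabla v|/\rho=\mu\,O(t^{-1}).
\]
This contradicts the hypothesis when $t$ is large.
\end{proof}

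\section{Proofs of the classification theorems}

\subsection{Proof of Theorem \ref{A}}
Assume i), and that $\Sigma$ is not a sphere. By Lemma \ref{sign}, $f$ is convex or concave, so it is unbounded. Thus i) reduces to ii).

Suppose that no $R_0$ works in ii). Then there are complete surfaces $\Sigma_i$, none of them a sphere or a covering of $\mathcal C_1$, and points $p_i$ with $r(p_i)\ge i$, such that \eqref{bcp} holds on $B(p_i,i)$. By Lemma \ref{sign} we may assume that $\varepsilon S\ge0$ on these balls, with a fixed $\varepsilon$.

\emph{Step 1: the limit is a cylinder.} We claim that $\|A\|$ is uniformly bounded on $B(p_i,R)$ for each $R$. If not, choose $q_i$ maximizing $\|A\|\,(R+1-\mathrm{dist}(p_i,\cdot))$ and dilate $\Sigma_i$ by the factor $\|A\|(q_i)\to\infty$. The tensor $S$ is scale invariant, so Lemma \ref{limit} applies at $q_i$ with $H_\infty=0$. The limit is a minimal surface with $\|A\|=1$ at its base point and with $Ae=0$, which is impossible.

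Now Lemma \ref{limit} applies at $p_i$, and the limit has principal curvatures $1$ and $0$. Pull everything back by $\exp_{p_i}$ to the closed disk $\mathbb D\subset\R^2$ of radius $10$. On $\mathbb D$ the metrics converge smoothly to the Euclidean metric, and the principal curvatures $k_1>k_2$ converge smoothly to $1$ and $0$.

\emph{Step 2: a fourth order equation.} Let $\psi=\log(k_1-k_2)$, so that $\psi\to0$ smoothly, and let $L=\Delta+\|A\|^2$. The Hopf differential is holomorphic, so $\Delta\psi=2K$, where $K=k_1k_2$. Since $k_{1,2}=(1\pm e^\psi)/2$, this and \eqref{f2} give
\[
\Delta\psi+a\psi=0,\qquad L(1+u)=\|A\|^2-1=a\psi,\qquad\text{where } a=\frac{e^{2\psi}-1}{2\psi}.
\]
Let $T(\psi)=\tanh(\psi/2)$ and
\[
\xi=u+\frac1{k_1}=1+u-T(\psi).
\]
Since $k_1\xi$ is an eigenvalue of $S$, we have $\varepsilon\xi\ge0$. Moreover $L\xi=b\psi$, where
\[
b=a+aT'(\psi)-\frac{T''(\psi)}{\psi}|\nabla\psi|^2-\|A\|^2\frac{T(\psi)}\psi .
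\]
The two quotients are smooth because $T$ is odd. As $i\to\infty$ we have $a\to1$ and $b\to1+\frac12-0-\frac12=1$ smoothly. Hence, for large $i$,
\begin{equation}\label{fourth}
(\Delta+a)\big(b^{-1}L\xi\big)=0\quad\text{on }\mathbb D .
\end{equation}

\emph{Step 3: a test function.} For $y\in\mathbb D$ let $s=100-|y|^2$ and $\zeta=s^4$. The Euclidean Laplacian satisfies $\Delta_0s^m=400m(m-1)s^{m-2}-4m^2s^{m-1}$, so
\[
(\Delta_0+1)^2\zeta=s^2(s-64)^2+\big(7808s^2-230400s+3840000\big).
\]
The quadratic in parentheses has negative discriminant, so this function is positive on $\mathbb D$. By Steps 1 and 2, the function $Q=L\big(b^{-1}(\Delta+a)\zeta\big)$ is positive on $\mathbb D$ for large $i$.

Multiply \eqref{fourth} by $\zeta$ and integrate by parts. There are no boundary terms, because $\zeta$ and its first three derivatives vanish on $\partial\mathbb D$. We get $\int_{\mathbb D}\xi Q=0$, and so $\xi\equiv0$. Then $\psi=b^{-1}L\xi\equiv0$ and $u\equiv-1$ on $\mathbb D$. Thus $\Sigma_i$ covers $\mathcal C_1$, a contradiction. \qed

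\subsection{Proof of Theorem \ref{B}}
Part ii) follows from part i). Indeed, if $\Sigma$ is not a sphere, then $f$ is convex or concave by Lemma \ref{sign}, and it cannot be concave. Also $\mathcal C_2$ violates \eqref{P} with $c=1/6$, since on it $\|\Phi\|^2u^2=2/3$ and $w=1$.

In part i), a compact $\Sigma$ is $\mathcal C_3$. So throughout this subsection $\Sigma^3$ is properly immersed and noncompact, and $S\ge0$. In particular $u\ge-3$. Since $\|S\|\le w$, we also have
\begin{equation}\label{uA}
|u|\,\|A\|=\|S-I\|\le w+\sqrt3\le|u|+5 .
\end{equation}

The critical set of $f$ is its compact set of minima, which we call $Z$. Off $Z$, let $\eta=\nabla f/\rho$ and $A_{\eta\eta}=\langle A\eta,\eta\rangle$. Let $A_\Gamma$ and $S_\Gamma$ be the restrictions of the bilinear forms $A$ and $S$ to $\eta^\perp$, the tangent plane of the level set $\Gamma_t=\{r=t\}$. From $\tr A=1$ and \eqref{f1}, \eqref{f2} we get
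\begin{gather}
\det A_\Gamma=\tfrac12(1-\|A\|^2)-A_{\eta\eta}+|A\eta|^2,\qquad A\eta=-\nabla u/\rho,\label{g1}\\
\tr S_\Gamma=2+u(1-A_{\eta\eta}),\qquad
\det S_\Gamma=1+u(1-A_{\eta\eta})+u^2\det A_\Gamma .\label{g2}
\end{gather}

\begin{lemma}\label{top}
$Z$ is a closed, connected, totally geodesic submanifold of dimension at most $2$. If $\dim Z=2$, then $x$ maps $Z$ into a great sphere of $\S^3(a)$, where $a=\min r>0$. For every $t>\min r$ we have $\chi(\Gamma_t)\ge0$.
\end{lemma}

\begin{proof}
The set $Z$ is totally convex, so it is a connected totally geodesic submanifold, possibly with boundary \cite[Theorem 1.6]{CG}. By analyticity, a geodesic with a segment in $Z$ lies entirely in $Z$. Hence there is no boundary, and $\dim Z\le2$ because $\Sigma$ is noncompact.

Suppose $\dim Z>0$. Then $I+uA=0$ on $TZ$, so $u\neq0$ and $A=-u^{-1}I$ on $TZ$. Along $Z$ we also have $x=uN$. It follows that $Z$ is totally geodesic in $\S^3(a)$. In all cases, then, $\chi(Z)\ge0$.

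The flow of $-\nabla f$ fixes $Z$ and pushes the compact manifold $\{r\le t\}$ into a tubular neighborhood of $Z$. Thus $\chi(\Gamma_t)=2\chi(\{r\le t\})=2\chi(Z)\ge0$.
\end{proof}

\begin{lemma}\label{lower}
Either $\Sigma$ covers $\mathcal C_2$, or $u\ge-1$ on $\Sigma$.
\end{lemma}

\begin{proof}
Assume that $\inf u<-1$.

\emph{Case 1: the infimum is attained at some $p\in Z$.} Then $u(p)=-a$, with $a=r(p)>1$. At $p$ we have $S\ge0$ and $\hess u=-AS\ge0$. So each principal curvature at $p$ is either $1/a$ or nonpositive. Their sum is $1$, so $k=\dim\ker S(p)\ge a>1$. Near $p$ we have $-a\le u<0$, and therefore
\begin{equation}\label{loj}
|\nabla f|^2=2f-u^2\ge2\big(f-f(p)\big).
\end{equation}

This forces $\dim Z=k$, by a known argument (compare \cite{Fe}). By the splitting lemma there are analytic coordinates $(y,z)\in\R^k\times\R^{3-k}$ in which $f-f(p)=F(y)+|z|^2$, with $F\ge0$ and $F=O(|y|^3)$. If $F$ vanished to finite order $m\ge3$, then \eqref{loj} at $z=0$ would give $F=O(|y|^{2m-2})$, which is impossible. So $F\equiv0$ and $\dim Z=k$.

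By Lemma \ref{top}, $k=2$, so $1<a\le2$. After a rotation, $\Sigma$ is tangent to $\S^3(a)$ along $\S^2(a)\times\{0\}$, with $N=-x/a$ there. Uniqueness for the analytic Cauchy problem shows that $\Sigma$ covers the rotation hypersurface $\{(y(t)\omega,t):\omega\in\S^2\}$ of mean curvature $1$ with $y(0)=a$ and $y'(0)=0$. Its profile satisfies
\[
\frac{y^2}{\sqrt{1+y'^2}}-\frac{y^3}3=a^2-\frac{a^3}3>0 .
\]
So $y$ is a periodic function on $\R$, nonconstant unless $a=2$. If $y$ is nonconstant, then $u=(ty'-y)/\sqrt{1+y'^2}$ is unbounded below, contrary to $u\ge-3$. Thus $\Sigma$ covers $\mathcal C_2$.

\emph{Case 2: the infimum is not attained on $Z$.} We derive a contradiction. Let $p_\epsilon$ minimize the proper function $u+\epsilon f$. As $\epsilon\to0^+$ we have $u(p_\epsilon)\to\inf u$, so $p_\epsilon\notin Z$ for small $\epsilon$. At $p_\epsilon$ we have $A\eta=\epsilon\eta$, and $\tr S_\Gamma\ge0$ gives $u(p_\epsilon)\ge-2/(1-\epsilon)$. Hence $v=u+2\ge0$ on $\Sigma$.

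By \eqref{g1} and \eqref{g2}, the inequality $\det S_\Gamma\ge0$ reads
\[
u^2\|A\|^2\le2+2u+u^2-2u(1+u)A_{\eta\eta}+2u^2|A\eta|^2 .
\]
Where $v\le1$ we have $-2\le u\le-1$, and $\|A\|$ is bounded by \eqref{uA}. There $\Delta v=-1+|u|\,\|A\|^2$, so on $\{v\le1\}\setminus Z$,
\begin{equation}\label{kpp}
\Delta v\le\frac{(1+u)(2+u)}{|u|}+C|A\eta|\le-\frac12v(1-v)+C\frac{|\nabla v|}\rho .
\end{equation}
A zero of $v$ would lie off $Z$. The strong maximum principle and analyticity would then give $v\equiv0$, contrary to the assumption of Case 2. So $v>0$. Lemma \ref{barrier}, applied with each $m<1$, gives $\liminf_{r\to\infty}v\ge1$. Therefore $v$ attains its infimum, which lies in $(0,1)$, at a point off $Z$. At that point \eqref{kpp} gives $\Delta v<0$, a contradiction.
\end{proof}

We have no a priori curvature bound on $\Sigma$. The next proof obtains one where it is needed, by showing that large curvature changes slowly in the radial direction.

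\begin{lemma}\label{upper}
We have $u/r\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Since $u\ge-3$, the alternative is that there are $\theta\in(0,1)$ and points $p_i$ with $r(p_i)\to\infty$ and $u(p_i)\ge\theta r(p_i)$. Then $|\nabla r|(p_i)\le\beta:=\sqrt{1-\theta^2}$. It suffices to bound $\|A\|$ uniformly on $B(p_i,R)$ for each $R$. Indeed, the limit given by Lemma \ref{limit} then has $\langle e,N\rangle\ge\theta$ at its base point, which that lemma forbids.

Fix $\kappa\in(\beta,1)$, and set
\[
d=\mathrm{dist}(p_i,\cdot),\qquad D=d+\kappa\big(r-r(p_i)\big).
\]
The function $D$ is $2$-Lipschitz, and $(1-\kappa)d\le D\le2d$. Fix $R$, and let $q_i$ maximize $\|A\|(R-D)$ on the compact set $\{D\le R\}$. We claim that these maxima are bounded. This gives the required bound on $B(p_i,R/4)$.

Suppose instead that the maxima tend to infinity. Then $\Lambda=\|A\|(q_i)\to\infty$, and $\|A\|\le2\Lambda$ on $B(q_i,1/\Lambda)$ for large $i$. By interior estimates for the CMC equation, $\|\nabla^jA\|\le C_j\Lambda^{j+1}$ on $B(q_i,1/(2\Lambda))$. Hence $\|A\|\ge\Lambda/2$ on $B(q_i,\sigma/\Lambda)$, for a fixed $\sigma>0$. By \eqref{uA}, $|u|\le C/\Lambda$ on this ball.

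Schauder estimates for $\Delta u+\|A\|^2u=-1$ now give $\|\hess u\|\le C\Lambda$ at $q_i$. Since $\|S\|\le w\le4$ there, \eqref{f2} yields $\|\nabla_{\nabla f}A\|\le C\Lambda$. Consequently, at $q_i$,
\begin{equation}\label{slow}
\big|\langle\nabla\log\|A\|,\nabla r\rangle\big|\le C/r\to0,\qquad|\nabla r|\to1 .
\end{equation}
In particular $q_i\ne p_i$. Let $\gamma$ be a minimizing unit speed geodesic from $p_i$ to $q_i$. By convexity,
\[
\langle\gamma',\nabla f\rangle(q_i)\ge\langle\gamma',\nabla f\rangle(p_i)\ge-\beta r(p_i).
\]
Also $r(q_i)/r(p_i)\to1$, since $d(q_i)\le R/(1-\kappa)$. By the first variation formula, the upper one-sided derivative of $D$ at $q_i$ in the direction $-\nabla r$ is at most $\beta-\kappa+o(1)$. So in that direction $\log(R-D)$ increases at rate at least $(\kappa-\beta-o(1))/R$. With \eqref{slow}, this contradicts the choice of $q_i$.
\end{proof}

We now finish the proof. By Lemma \ref{lower} we may assume that $h=1+u\ge0$. By \eqref{f2},
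\begin{equation}\label{Lh}
\Delta h+\|A\|^2h=\|A\|^2-1 .
\end{equation}
The second fundamental form of $\Gamma_t$ in $\Sigma$ is $S_\Gamma/\rho$. So its Gauss curvature is $K_\Gamma=\det A_\Gamma+\rho^{-2}\det S_\Gamma$, and \eqref{g2} gives $\rho^2K_\Gamma=r^2\det A_\Gamma+h-uA_{\eta\eta}$. Using \eqref{g1}, \eqref{Lh} and $|\nabla r|=\rho/r$, we obtain
\begin{equation}\label{K}
2|\nabla r|K_\Gamma=-\frac r\rho\big(\Delta h+\|A\|^2h\big)+\frac{2(r^2+u)}{\rho^3}\langle\nabla h,\nabla r\rangle+\frac{2r}{\rho^3}|\nabla h|^2+\frac{2h}{r\rho}.
\end{equation}

Let $t$ be large. All integrals below are over the compact region $\{|r-t|\le2\pi\}$, and $o(1)$ denotes quantities that tend to $0$ uniformly on it as $t\to\infty$. By Lemma \ref{upper} and \eqref{f1},
\[
h/t=o(1),\qquad r/\rho=1+o(1),\qquad\Delta r=o(1).
\]
Let $\varphi(r)=1+\cos\frac{r-t}2$. Both $\varphi$ and $\varphi'$ vanish on the boundary of the region, and $\varphi''+\frac14\varphi=\frac14$.

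By the coarea formula, Gauss--Bonnet and Lemma \ref{top}, we have $\int\varphi|\nabla r|K_\Gamma\ge0$. Insert \eqref{K} and integrate the term with $\Delta h$ by parts, regarding $\rho$ as a function of $r$ and $u$. This gives
\begin{equation}\label{main}
\int\varphi\frac r\rho\|A\|^2h\le\int b\,\langle\nabla h,\nabla r\rangle+\int\varphi\frac{r(1+h)}{\rho^3}|\nabla h|^2+\int\frac{2\varphi h}{r\rho},
\end{equation}
where
\[
b(r,u)=\varphi'\frac r\rho+\varphi\,\frac{2r^2+2u-u^2}{\rho^3}.
\]
The last integral in \eqref{main} is $o(1)\int h$.

For the first integral on the right, put $\mathcal B(r,u)=\int_{-1}^ub(r,s)\,ds$. Then $|\mathcal B|\le Ch$ and $\partial_r\mathcal B=h(\varphi''+o(1))$, and $\mathcal B$ vanishes on the boundary of the region. The divergence theorem for $\mathcal B\nabla r$ gives
\[
\int b\,\langle\nabla h,\nabla r\rangle=-\int\big(\partial_r\mathcal B\,|\nabla r|^2+\mathcal B\Delta r\big)=-\int\varphi''h+o(1)\int h .
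\]

For the second integral, put $G(h)=h^2/2+h^3/6$, so that $(1+h)|\nabla h|^2=\Delta G(h)-G'(h)\Delta h$. Since $\|A\|^2\ge1/3$, we have $-\Delta h=1+\|A\|^2u\le(2+h)\|A\|^2$. Therefore the second integral is at most
\[
\frac2{t^2}\int\Big(G(h)\Delta\varphi+\tfrac12\varphi\|A\|^2h(2+h)^2\Big)\le o(1)\int h+o(1)\int\varphi\|A\|^2h .
\]

Substituting in \eqref{main}, we find
\[
(1-o(1))\int\varphi\|A\|^2h+\int\varphi''h\le o(1)\int h .
\]
For large $t$ the left side is at least $\int(\frac14\varphi+\varphi'')h=\frac14\int h$, again because $\|A\|^2\ge1/3$. Hence $h\equiv0$ on the region. There $\|A\|^2=1$ by \eqref{Lh}, and $A\eta=0$ and $\det A_\Gamma=0$ by \eqref{g1}. So the principal curvatures are $1,0,0$ and $u=-1$. Thus $\Sigma$ covers $\mathcal C_1$. \qed

\section{Construction of examples}\label{ex}

We first check that Theorem \ref{A} fails for $H=0$. Enneper's surface
\[
x(s,t)=\big(s-\tfrac13s^3+st^2,\ -t-s^2t+\tfrac13t^3,\ s^2-t^2\big)
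\]
is complete and minimal. With $\varrho=s^2+t^2$, it has
\[
\|A\|^2=\frac8{(1+\varrho)^4},\qquad|u|=\frac{|s^2-t^2|(1+\varrho/3)}{1+\varrho}\le\varrho .
\]
So $\|A\|^2u^2\le1/2$, and \eqref{bcp} holds strictly.

The next example shows that, for $n=4$, the borderline inequality on an end does not force the end to be cylindrical. It is a generalized rotational hypersurface in the sense of Hsiang \cite{Hs}.

\begin{proposition}\label{end}
There is a properly embedded noncompact hypersurface in $\R^5$, with compact boundary and $H=1$, that is not contained in a cylinder and satisfies \eqref{P} strictly with $c=c_4$.
\end{proposition}

\begin{proof}
Let $SO(3)$ act by conjugation on the space $\R^5$ of traceless symmetric $3\times3$ matrices. The orbit space is the wedge $\{(t,y):0\le y\le\sqrt3\,t\}$. A curve $y=y(t)$ in its interior generates an embedded hypersurface. With $W=\sqrt{1+y'^2}$, its support function is $u=(ty'-y)/W$ and its principal curvatures are
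\[
-\frac{y''}{W^3},\qquad\frac1{yW},\qquad\frac{\pm1-\sqrt3\,y'}{W(\sqrt3\,t\pm y)} .
\]
The equation $H=1$ becomes
\begin{equation}\label{ode}
y''=W^2\Big(\frac1y-\frac{6ty'+2y}{3t^2-y^2}-W\Big).
\end{equation}
The right side is analytic in $(1/t,y,y')$ near $(0,1,0)$, with linear part $-(y-1)$. So \eqref{ode} has a formal solution $1-\frac23t^{-2}+\cdots$ in powers of $t^{-2}$, determined recursively.

Let $y_m$ be a truncation that solves \eqref{ode} up to $O(t^{-m-1})$. For $z=y-y_m$ the equation is $z''+z=Q(t,z,z')$, where $Q(t,0,0)=O(t^{-m-1})$. For large $t$, the Lipschitz constant of $Q$ in $(z,z')$ is at most $C(t^{-1}+|z|+|z'|)$, with $C$ independent of $m$. Take $m$ large and then $t_0$ large. The map
\[
z\mapsto\int_t^\infty\sin(s-t)\,Q(s,z(s),z'(s))\,ds
\]
is then a contraction of a ball for the norm $\sup_{t\ge t_0}t^m(|z|+|z'|)$. Its fixed point gives a solution of \eqref{ode} with
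\[
y=1-\tfrac23t^{-2}+O(t^{-4}),\qquad y'=\tfrac43t^{-3}+O(t^{-5}),\qquad y''=O(t^{-4}).
\]
Hence $u=-1+2t^{-2}+O(t^{-4})$ and $\|A\|^2=1+2t^{-2}+O(t^{-4})$. In particular $\|A\|$ is not constant, and $\|A\|^2u^2<1$ for large $t$. For $H=1$ and $c=c_n$, condition \eqref{P} is equivalent to $\|A\|^2u^2\le1+(1+u)^2/(n-1)$, so it holds strictly for large $t$.
\end{proof}

\section{The gap in every dimension}

We use the following inequality of Gromov \cite[Section 3.5]{Gr}, and recall how it follows from two eigenvalue estimates.

\begin{proposition}\label{gromov}
Let $X\subset\R^{n+1}$ be a compact smooth domain whose boundary has positive mean curvature $H$ with respect to the inner normal. Let $M$ be a component of $\partial X$, and let $F:M\to\S^n$ be a smooth map of nonzero degree. Then the operator norm of $dF$ is at least $H/n$ at some point.
\end{proposition}

\begin{proof}
Let $g$ be the induced metric. By Hijazi and Montiel \cite{HM}, all Dirac eigenvalues of the metric $(H/n)^2g$, for the induced spin structure, have absolute value at least $n/2$. By B\"ar \cite[Main Theorem]{Ba}, a closed connected spin $n$-manifold with an $\ell$-Lipschitz map of nonzero degree to $\S^n$ has a Dirac eigenvalue of absolute value at most $n\ell/2$. So the Lipschitz constant of $F$ for the metric $(H/n)^2g$ is at least $1$.
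\end{proof}

\subsection*{Proof of Theorem \ref{C}}
A compact $\Sigma$ is a sphere by Alexandrov's theorem \cite{Al}. Suppose that $\Sigma$ is noncompact, hence not umbilical, and that \eqref{P} holds on $\{r>r_0\}$. A geodesic ray $\gamma$ eventually stays in one component $E$ of this set. By Lemma \ref{sign}, $\varepsilon S\ge\delta|w|I$ on $E$, where now $\delta>0$. Let $\phi_\tau$ be the flow of $\nabla f$. It is complete, since $\rho\le r$.

\emph{Step 1: $\varepsilon=1$.} Suppose that $S\le0$ on $E$. Then $\rho$ does not decrease along the backward flow in $E$. So every backward orbit with $\rho>0$ reaches $\{r=r_0\}$, and therefore $\rho\le r_0$ on $E$. Since $u\le-n$ and $u^2=r^2-\rho^2$, it follows that $w\to-\infty$ along $\gamma$. Then $(f\circ\gamma)''\le\delta w\to-\infty$, contradicting $f\ge0$.

\emph{Step 2: uniform convexity.} Now $w\ge0$ on $E$. Where $w\le1/2$, \eqref{f2} and \eqref{P} give
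\[
\Delta w=\|\Phi\|^2|u|-\frac wn\le\frac{c_nw^2}{n-w}-\frac wn\le-\frac{2w}{3n}.
\]
If $w$ vanished somewhere in $E$, the strong maximum principle would give $w\equiv0$ on $E$, and then $\Phi\equiv0$. So $w>0$. By Lemma \ref{barrier}, there is $r_1$ such that $w\ge1/2$ on $E'=E\cap\{r>r_1\}$. Thus $S\ge\frac\delta2I$ on $E'$.

\emph{Step 3: a contracting map.} Fix a closed coordinate ball $U\subset E'$, and a smooth map $\pi:U\to\S^n$ of degree one that is constant near $\partial U$. For $\tau>0$ the flow preserves $E'$, and by Step 2 it multiplies the length of every tangent vector there by at least $e^{\delta\tau/2}$. So $F=\pi\circ\phi_{-\tau}$, defined on $\phi_\tau(U)$, satisfies $|dF|\le Ce^{-\delta\tau/2}$. Fix $\tau$ so large that $|dF|<1/n$.

\emph{Step 4: a compact mean convex domain.} Let $\Omega$ be the closed region bounded by $\Sigma$ into which $N$ points. Choose $R>\max_{\phi_\tau(U)}r$ such that $\{|x|=R\}$ is transverse to $\Sigma$. Both faces of $\Omega\cap\{|x|\le R\}$ have positive mean curvature, and we round off the edge in the usual way.

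Near the edge the domain is $\{\max(d_1,d_2)\le0\}$, where $d_1,d_2$ are the signed distances to the two faces. Replace the maximum by $\Theta=d_1+\epsilon\,\vartheta((d_2-d_1)/\epsilon)$. Here $\vartheta(s)=\max(0,s)$ for $|s|\ge1$, and on $(-1,1)$ the derivative $q=\vartheta'$ is given by $\log\frac q{1-q}=\frac s{1-s^2}$. Thus $q'\ge q(1-q)$. In the modified zone, the trace of the Euclidean Hessian of $\Theta$ on the tangent spaces of $\{\Theta=0\}$ is
\[
(1-q)\tr\hess d_1+q\tr\hess d_2+\epsilon^{-1}q'\,|\nabla^\top(d_2-d_1)|^2 .
\]
These tangent spaces are within $O(q)$ of $\ker dd_1$ and within $O(1-q)$ of $\ker dd_2$. By transversality, $|\nabla^\top(d_2-d_1)|$ is bounded below. So the trace is at least $\sigma-Cq(1-q)+\sigma\epsilon^{-1}q(1-q)$, with $\sigma,C>0$ independent of $\epsilon$. This is positive for small $\epsilon$.

We obtain a compact smooth domain $X$ whose boundary has positive mean curvature and contains $\phi_\tau(U)$. Extend $F$ by a constant to the component of $\partial X$ that contains $\phi_\tau(U)$. The extension has degree $\pm1$. It satisfies $|dF|<H/n$ everywhere, because $H=1$ on $\phi_\tau(U)$ and $dF=0$ elsewhere. This contradicts Proposition \ref{gromov}. \qed

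\section{Further questions}

The main question left open is the borderline case for $n\ge4$. Must a complete hypersurface with nonzero CMC that satisfies \eqref{P} everywhere with $c=c_n$ be a sphere or a covering of $\mathcal C_1$? By Proposition \ref{end}, a proof for $n=4$ has to use more than the inequality on an end.

We also do not know whether Theorem \ref{B} holds for complete immersions that are not proper, or whether Theorem \ref{C} holds for proper immersions when $n\geq 3$. In the proof of Theorem \ref{C}, embeddedness is used only in Alexandrov's theorem and in the construction of $X$.

\end{document}
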